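\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{lemC}{Lemma C}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Growth of minimal graphs]{The growth of minimal graphs over domains
containing a cone or a half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u>0$ be a minimal graph with zero boundary values over a plane domain $D$
containing a sector of opening $\lambda>\pi$. With no other assumption on $D$,
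we prove that $u=O(r^{\pi/\lambda})$, give an asymptotic formula for $u$, and
show that this rate is attained. The corresponding bound holds in $\R^n$ for
every cone whose characteristic exponent is less than one. We also settle the
case $\lambda=\pi$, a problem of Lundberg and Weitsman. There the growth is at
most linear if $D$ is bounded by one Jordan arc, and can be exponential if $D$
is bounded by two.
\vskip .1truein
\noindent{\bf Keywords.} minimal surface, Phragm\'en--Lindel\"of theorem,
superharmonic function, harmonic mapping
\end{abstract}
\maketitle

\section{Introduction}
Let $D\ne\R^n$ be a domain in $\R^n$, $n\geq2$, and let
$u\in C^2(D)\cap C(\ol D)$ satisfy
\begin{equation}\label{mse}
\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0\quad\text{in }D,
\end{equation}
\begin{equation}\label{bv}
u>0\quad\text{in }D,\qquad u=0\quad\text{on }\p D.
\end{equation}
We extend $u$ by zero to $\R^n$ and ask how fast
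$$
M(r)=\max_{|x|=r}u(x)=\max_{|x|\leq r}u(x)
$$
can grow when $D$ is large. For $n=2$ we write points as
$z=x+iy=re^{i\theta}$ and put $S_\lambda=\{z:|\arg z|<\lambda/2\}$. By a
Jordan arc we mean a simple curve tending to $\infty$ at both ends.

Nitsche \cite[p.~256]{N} showed that no solution exists if $D\subset S_\lambda$
with $\lambda<\pi$. Over simply connected plane domains, Weitsman has shown
that the growth is at least of the order $r^{1/2}$ \cite{W23} and at most
exponential \cite{W26}. For domains containing a wide sector, the first upper
bound is due to Lundberg and Weitsman \cite{LW}.

\begin{thmA}
If $D$ is bounded by a Jordan arc and contains $S_\lambda$,
$\pi<\lambda\leq2\pi$, then every solution of \eqref{mse}, \eqref{bv} has
$M(r)=O(r)$.
\end{thmA}

They conjectured that this remains true for $\lambda=\pi$, and asked
\cite[Problem~3]{LW} whether $M(r)=O(r)$ whenever $D$ contains a half plane.
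For $\lambda>\pi$ the correct exponent was found by Weitsman \cite{W21}, in the
paper that is our starting point.

\begin{thmB}
Under the hypotheses of Theorem A, $M(r)\leq r^{\pi/\lambda+o(1)}$ as
$r\to\infty$.
\end{thmB}

Our main result removes both the $o(1)$ and the topological hypothesis from
Theorem B, and includes the endpoint $\lambda=\pi$.

\begin{thm}\label{thm:plane}
Let $u$ satisfy \eqref{mse} and \eqref{bv} in a plane domain
$D\supset S_\lambda$. Suppose that either
\begin{enumerate}
\item[(i)] $\pi<\lambda\leq2\pi$, or
\item[(ii)] $\lambda=\pi$ and $D$ is bounded by a Jordan arc.
\end{enumerate}
Then $A=\lim_{r\to\infty}M(r)/r^{\pi/\lambda}$ exists and is finite, and
\begin{equation}\label{planeasymp}
u(re^{i\theta})=A\,r^{\pi/\lambda}\bigl(\cos(\pi\theta/\lambda)\bigr)^+
+o(r^{\pi/\lambda})\qquad(r\to\infty)
\end{equation}
uniformly for $|\theta|\leq\pi$.
\end{thm}

For $\lambda=2\pi$ we shall see that there are in fact no solutions.

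Case (i) is proved without conformal mapping, and extends to all dimensions.
Let $\Omega\ne S^{n-1}$ be a domain in the unit sphere and
$\Gamma=\{r\theta:r>0,\ \theta\in\Omega\}$. Let $\mu$ be the first Dirichlet
eigenvalue of $\Omega$, and $\varphi>0$ its eigenfunction, with
$\int_\Omega\varphi^2=1$. The \emph{characteristic exponent}
$\alpha=\alpha(\Omega)\geq0$ is defined by $\alpha(\alpha+n-2)=\mu$, so that
$\Phi(r\theta)=r^\alpha\varphi(\theta)$ is harmonic in $\Gamma$. We put
$\Phi=0$ off $\Gamma$. For $S_\lambda$ we have $\alpha=\pi/\lambda$, and a
circular cone has $\alpha<1$ exactly when it is wider than a half space.

\begin{thm}\label{thm:cone}
Let $u$ satisfy \eqref{mse} and \eqref{bv} in a domain $D\subset\R^n$
containing a cone $\Gamma$ with $\alpha<1$. Then $M(r)=O(r^\alpha)$. More
precisely, there are constants $C=C(\Gamma)$ and $R_0=R_0(u,\Gamma)$ such that
\begin{equation}\label{doubling}
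M(R)\leq C(R/r)^\alpha M(r)\qquad(0<r\leq R,\quad R\geq R_0).
\end{equation}
If $\Omega$ is a Lipschitz domain, then for some constant $A\geq0$,
\begin{equation}\label{coneasymp}
u(x)=A\Phi(x)+o(|x|^\alpha)\qquad(x\to\infty,\quad x\in\R^n).
\end{equation}
\end{thm}

The next theorem shows that the rate in Theorem \ref{thm:plane} is attained,
and that the extra hypothesis in (ii) is needed.

\begin{thm}\label{thm:examples}
{\rm(a)} For each $\lambda\in(\pi,2\pi)$ there is a solution of \eqref{mse},
\eqref{bv}, over a domain $D\supset S_\lambda$ bounded by a Jordan arc, for
which $A>0$ in \eqref{planeasymp}.

{\rm(b)} There is a solution over a simply connected domain $D\supset S_\pi$,
bounded by two Jordan arcs, such that $M(r)\geq ce^{r/16}$ for some $c>0$ and
all large $r$.
\end{thm}

Thus Problem 3 of \cite{LW} has a positive answer for the domains of Theorem A
and a negative answer in general. The range of $\lambda$ cannot be enlarged
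either. The piece $u=\sqrt{\cosh^2x-y^2}-2>0$, $x>0$, of the horizontal catenoid
grows exponentially, while its domain is bounded by a Jordan arc and contains a
translate of every $S_\lambda$ with $\lambda<\pi$. Adding dummy variables in
(a) shows that Theorem \ref{thm:cone} is sharp for the wedges
$S_\lambda\times\R^{n-2}$; we do not construct examples for other cones. In the
same way, (b) shows that it fails for $\alpha=1$ in every dimension.

The main tool for Theorem \ref{thm:cone} is the radius of the largest ball that
rests on $\R^n$ at $x$ and does not cross the graph. This is a superharmonic
function of $x$ for the ordinary Laplacian, however steep the graph may be.
The proof is a two-point computation with a reflection, a device used by
Andrews \cite{A} and Brendle \cite{B}. A related tool appears in the solution by
Qiu and Yin \cite{QY} of Meeks' conjecture on disjoint minimal graphs (for
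$n=2$ see also Li and Wu \cite{LWu}). They construct subharmonic functions on
one graph from the hyperbolic distance to another. For $\lambda=\pi$ we start
from the angular derivative argument of \cite{LW}, which controls $u$ in proper
subsectors of $S_\pi$. The new part is the estimate in the rest of $D$.

\section{Preliminaries}

We write $B(x,r)$ for an open ball of $\R^n$, and $B_r=B(0,r)$. The letters
$c,C$ denote positive constants which may change from line to line.

We begin by quoting the gradient estimate of Bombieri, De Giorgi and Miranda
(see \cite[Theorem~16.5]{GT}), the inequality of Friedland and Hayman
\cite{FH}, and the theorem on the angular derivative (see
\cite[pp.~151--152]{T}).

\begin{lemA}
If $u>0$ satisfies \eqref{mse} in $B(y,d)$, then
$|\nabla u(y)|\leq Ce^{Cu(y)/d}$ with $C=C(n)$.
\end{lemA}

\begin{lemB}
If $\Omega_1,\Omega_2$ are disjoint smooth domains in $S^{n-1}$, then
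$\alpha(\Omega_1)+\alpha(\Omega_2)\geq2$.
\end{lemB}

Let $H$ be the right half plane. A \emph{Stolz angle} is a sector
$\{|\arg\zeta|\leq\kappa\}$ with $\kappa<\pi/2$.

\begin{lemC}
Let $\psi:H\to H$ be analytic and $A=\inf_H\re\psi(\sigma)/\re\sigma$. Then
$\psi(\sigma)/\sigma\to A$ and $\psi'(\sigma)\to A$ as $\sigma\to\infty$ in any
Stolz angle.
\end{lemC}

Let $w\geq0$ be continuous on $\R^n$ and not identically zero, and suppose that
$w$ satisfies the minimal surface equation in $O=\{w>0\}$. For $x\notin\p O$
put
\begin{equation}\label{P}
P_w(x)=\min_{y\in O}\frac{|x-y|^2+w(y)^2}{2w(y)}.
\end{equation}
The quotient is at least $|x-y|$, and tends to $\infty$ as $y\to\p O$, locally
uniformly in $x\notin\p O$. So the minimum exists, and $P_w$ is positive and
continuous. It is the radius of the largest open ball in the upper half space
of $\R^{n+1}$ which is tangent to $\R^n\times\{0\}$ at $x$ and misses the graph
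of $w$. If $y$ is a minimizer in \eqref{P} and $x\in O$, then
\begin{equation}\label{minimizer}
|x-y|\leq P_w(x),\qquad w(y)\leq2P_w(x)\leq w(x).
\end{equation}

\begin{lemma}\label{lem:super}
$P_w$ is superharmonic in $\R^n\setminus\p O$.
\end{lemma}

\begin{proof}
Identify $\R^n$ with $\R^n\times\{0\}$. Fix $x_0\notin\p O$, let $y_0$ be a
minimizer for $x_0$, and put
$$
p=P_w(x_0),\qquad Y_0=(y_0,w(y_0)),\qquad v=\frac{Y_0-x_0}{|Y_0-x_0|}.
$$
Then $v_{n+1}>0$ and $Y_0-x_0=2pv_{n+1}v$. The ball of radius $p$ with center
$x_0+pe_{n+1}$ is tangent to $\R^n$ at $x_0$ and to the graph at $Y_0$.
Reflection in the perpendicular bisector of $[x_0,Y_0]$ preserves this ball and
exchanges the two points. Hence the vectors $e_i-2v_iv$, $1\leq i\leq n$, form an
orthonormal basis of the tangent plane at $Y_0$. Writing the surface as a graph
over that plane, we get a smooth map $Y$ from a neighborhood of $x_0$ into the
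surface with
$$
Y(x_0)=Y_0,\qquad\p_iY(x_0)=e_i-2v_iv,\qquad\Delta Y(x_0)=0.
$$
The last equality holds because the mean curvature is zero.

Let $t=Y_{n+1}$ and $Q=|Y-x|^2/(2t)$. Then $Q\geq P_w$ near $x_0$, with equality
at $x_0$. At that point
$$
t=2pv_{n+1}^2,\qquad\p_it=-2v_iv_{n+1},\qquad\p_i(Y-x)=-2v_iv.
$$
Differentiating $tQ=|Y-x|^2/2$ once gives $\p_iQ(x_0)=-v_i/v_{n+1}$. Taking its
Laplacian then gives, at $x_0$,
$$
t\,\Delta Q=\sum_{i=1}^n|\p_i(Y-x)|^2-2\nabla Q\cdot\nabla t
=4\sum_{i=1}^nv_i^2-4\sum_{i=1}^nv_i^2=0.
$$
Consequently, if $k$ is harmonic and $\e>0$, then $P_w-k-\e|x|^2$ cannot have a
local minimum at $x_0$. As $x_0$ is arbitrary, $P_w$ is superharmonic.
\end{proof}

We shall use this lemma both for balls below the graph and for balls above it.
In the next two lemmas $u$ and $\Gamma$ are as in Theorem \ref{thm:cone}, and
$P=P_u$. Note that the scaling $u(Rx)/R$ preserves the hypotheses and replaces
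$P$ by $P(Rx)/R$.

\begin{lemma}\label{lem:harnack}
For each compact $E\subset\Gamma$ there are $\e,C>0$, depending only on $E$ and
$\Gamma$, such that if $\min_{RE}P\leq\e R$, then
$\max_{RE}u\leq C\min_{RE}P$.
\end{lemma}

\begin{proof}
We may take $R=1$. Choose $d>0$ and a connected compact set $F\subset\Gamma$
which contains the closed $d$-neighborhood of $E$ and has
$\dist(F,\p\Gamma)\geq2d$. Suppose that $y\in F$ and $u(y)\leq d$. By Lemma A
there is $L=L(n)\geq1$ such that $|\nabla u|\leq L$ at all points of $B(y,d)$
where $u\leq2d$. Following segments from $y$, we find that $u\leq2d$ and
$|\nabla u|\leq L$ throughout $B(y,d/L)$. There \eqref{mse} is uniformly
elliptic, and Harnack's inequality gives $u\leq C_1u(y)$ in $B(y,d/(2L))$, with
$C_1=C_1(n)\geq1$.

Any two points of $F$ are joined in $F$ by a chain of at most $j=j(F,d)$ steps
of length less than $d/(2L)$. So if $u(y)\leq C_1^{-j}d$ at one point $y\in F$,
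then $u\leq C_1^ju(y)$ on $F$. Take $x\in E$ where $P$ is least, and let $y$ be a
minimizer for $x$. By \eqref{minimizer}, the lemma follows with
$\e=C_1^{-j}d/2$.
\end{proof}

The next lemma carries a bound from the cone to all of $\R^n$. It takes the
place of the barrier arguments based on \cite{Hw} in \cite{LW,W21}, which use
the convexity of the complementary sector. Since $\alpha<1$, we can fix a smooth
domain $\Omega'$ with $\ol{\Omega'}\subset\Omega$ and
$$
0<\beta:=\alpha(\Omega')<1.
$$
Let $\varphi'$ be its first eigenfunction, normalized by
$\max\varphi'=\varphi'(\theta_0)=1$.

\begin{lemma}\label{lem:fill}
There are a compact set $E$ with $\ol{\Omega'}\subset E\subset\Gamma$ and a
constant $C$, depending only on $\Gamma$, such that
$$
\sup_{R\geq r}\frac{M(R)}R\leq C\sup_{R\geq r}\frac{\max_{RE}u}R\qquad(r>0).
$$
\end{lemma}

\begin{proof}
Fix $0<d<\dist(\ol{\Omega'},\p\Gamma)$, and note that $d<1$. Put
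$c_0=d^2(1-2^{2-n-2\beta})/8$ and choose $\delta\in(0,1)$ with
$8\delta^{1-\beta}\leq c_0$. Let
$$
E=\{sx:\ \delta/2\leq s\leq1,\ \dist(x,\ol{\Omega'})\leq d\}.
$$
Write $N(r)=\sup_{R\geq r}M(R)/R$, which for the moment may be infinite. We claim
that
\begin{equation}\label{step}
M(\delta R)\leq\max_{RE}u+\tfrac12\delta R\min\{1,N(R)\}\qquad(R>0).
\end{equation}

By scaling let $R=1$. Put $\nu=\min\{1,N(1)\}$ and $w=(u-\max_Eu)^+$. We may
assume $w\not\equiv0$. If $\theta\in\ol{\Omega'}$ and $w(y)>0$, then
$|\theta-y|\geq d$, and hence $|\theta-y|\geq\frac d2\max\{1,|y|\}$. Also
$w(y)\leq N(1)\max\{1,|y|\}$. Therefore
$$
P_w(\theta)\geq\max\Bigl\{d,\frac{d^2}{8N(1)}\Bigr\}\geq\frac{d^2}{8\nu}
\qquad(\theta\in\ol{\Omega'}).
$$
The closure of $Z=\{s\theta:\delta/2<s<1,\ \theta\in\Omega'\}$ lies in the
interior of $E$, where $w=0$. So $P_w$ is positive and superharmonic near
$\ol Z$. The function
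$$
\bigl(s^\beta-(\delta/2)^{2\beta+n-2}s^{2-n-\beta}\bigr)\varphi'(\theta)
$$
is harmonic in $Z$, is at most $1$ for $s=1$, and vanishes on the rest of
$\p Z$. By the minimum principle,
$$
a:=P_w(\delta\theta_0)\geq c_0\delta^\beta/\nu\geq8\delta/\nu\geq 8\delta.
$$
The graph of $w$ misses the open ball of radius $a$ resting at
$\delta\theta_0$. Since $w$ is continuous and $w(\delta\theta_0)=0$, the graph
stays below this ball over all of $B(\delta\theta_0,a)$. Thus for
$|y|\leq\delta$,
$$
w(y)\leq a-\sqrt{a^2-|y-\delta\theta_0|^2}\leq4\delta^2/a\leq\delta\nu/2,
$$
which is \eqref{step}.

Now suppose that $b=\sup_{R\geq r}R^{-1}\max_{RE}u$ is finite. From \eqref{step}
we get $N(r)\leq b/\delta+\frac12\min\{1,N(r)\}$. This shows first that $N(r)$
is finite, and then that $N(r)\leq2b/\delta$.
\end{proof}

For the rest of this section let $n=2$. Let $\Sigma$ be the graph of a solution
$u$ of \eqref{mse}, \eqref{bv}, and write its points as $X=(z,u(z))$. We need
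the area bound (see \cite{LiW})
\begin{equation}\label{area}
\operatorname{Area}(\Sigma\cap\{|X|\leq T\})\leq CT^2.
\end{equation}
To recall its proof, let $W=\sqrt{1+|\nabla u|^2}$ and test \eqref{mse} with
$\chi\min\{(u-\e)^+,T\}$, where $\chi$ is a cutoff between $B_T$ and $B_{2T}$.
As $\e\to0$ this bounds the integral of $|\nabla u|^2/W$ over
$B_T\cap\{0<u<T\}$ by $CT^2$. Since $W\leq1+|\nabla u|^2/W$, \eqref{area}
follows.

The following parametrization is the one used in \cite{LW,W21}. We include a
proof because its behavior at infinity will matter.

\begin{lemma}\label{lem:param}
Let $G\subset D$ be a domain bounded by a Jordan arc. Let $v\in C(\ol G)$ be
positive in $G$, zero on $\p G$, and harmonic on the part $\Sigma_G$ of $\Sigma$
over $G$. Then there is a conformal map $\zeta$ of $\Sigma_G$ onto $H$ such that
$v=2\re\zeta$, and $\zeta\to\infty$ as $z\to\infty$ in $G$.
\end{lemma}

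\begin{proof}
The surface $\Sigma_G$ is simply connected and carries a nonconstant positive
harmonic function, so there is a conformal map $\tau$ of $\Sigma_G$ onto the
unit disk. Let $\eta_T$ be $1$ for $|X|\leq T$, $0$ for $|X|\geq T^2$, and linear
in $\log|X|$ in between. By \eqref{area} its Dirichlet integral on $\Sigma$ is
$O(1/\log T)$. For large $T$ we have $\eta_T=1$ on $\{|\tau|\leq1/2\}$. A function
in the disk which is $1$ on this set and $0$ on an arc of diameter at least
$d$ has Dirichlet integral at least $c(d)>0$. By conformal invariance, the
$\tau$-diameters of the components of $G\cap\{|z|>T^2\}$ therefore tend to $0$.

By the Schoenflies theorem, one of these components contains all points of $G$
of sufficiently large modulus. Hence $\tau$ tends to a single point $\tau_0$ of
the unit circle as $z\to\infty$. If $\tau$ tends to any other point of the
circle, then $z$ stays bounded and approaches $\p G$, so that $v\to0$. Thus $v$
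is a multiple of the Poisson kernel at $\tau_0$, and we take for $\zeta$ a
positive multiple of $(\tau_0+\tau)/(\tau_0-\tau)$.
\end{proof}

If $D$ is bounded by a Jordan arc we may take $G=D$ and $v=u$, with $\Sigma$
oriented by the projection. Then $z=f(\zeta)$ is a sense preserving harmonic
diffeomorphism of $H$ onto $D$. Since $(f,2\re\zeta)$ is conformal, there are
analytic functions $h,g$ with
\begin{equation}\label{weier}
f=h+\ol g,\qquad h'g'=-1,\qquad|h'|>1,\qquad u(f(\zeta))=2\re\zeta.
\end{equation}

\section{Proof of Theorem \ref{thm:cone}}

\begin{proof}
Let $P=P_u$. It is superharmonic in $D\supset\Gamma$, and $0<P\leq u/2$ there.
Put
$$
m(r)=\int_\Omega P(r\theta)\varphi(\theta)\,d\theta.
$$
Suppose first that $\Omega$ is Lipschitz. Let
$\varphi_1=\varphi,\varphi_2,\dots$ be an orthonormal basis of Dirichlet
eigenfunctions, with exponents $\alpha=\alpha_1<\alpha_2\leq\cdots$, and let
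$c_k(R)=\int_\Omega P(R\theta)\varphi_k(\theta)\,d\theta$. Then
\begin{equation}\label{series}
P(r\theta)\geq\sum_kc_k(R)(r/R)^{\alpha_k}\varphi_k(\theta)\qquad(0<r<R),
\end{equation}
the series converging in $L^2(\Omega)$. Indeed, replace $P(R\,\cdot)$ by
$\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq P(R\,\cdot)$. The series is then
the harmonic function in $\Gamma\cap B_R$ with values $\chi$ on the spherical
cap and $0$ on $\p\Gamma$, and the inequality is the minimum principle. Now let
$\chi\to P(R\,\cdot)$ in $L^2$.

Integrating \eqref{series} against $\varphi$, we find that
\begin{equation}\label{mono}
m(r)/r^\alpha\ \text{ is nonincreasing on }(0,\infty).
\end{equation}
For general $\Omega$, \eqref{mono} follows by exhausting $\Omega$ with smooth
domains, whose first eigenvalues tend to $\mu$ and whose first eigenfunctions
tend to $\varphi$ in $L^2$.

Let $E$ be the set in Lemma \ref{lem:fill}. As $E\supset\Omega'$, \eqref{mono}
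gives
$$
\min_{RE}P\leq Cm(R)\leq C(R/r)^\alpha m(r)\leq C(R/r)^\alpha M(r)
\qquad(r\leq R).
$$
Taking $r=1$ and using $\alpha<1$, we see that Lemma \ref{lem:harnack} applies
for all $R$ beyond some $R_0$. Hence
$$
\max_{RE}u\leq C(R/r)^\alpha M(r)\qquad(R\geq\max\{r,R_0\}).
$$
For the same $R$, Lemma \ref{lem:fill} now yields
$$
\frac{M(R)}R\leq C\sup_{s\geq R}\frac{(s/r)^\alpha M(r)}s
=C\frac{(R/r)^\alpha M(r)}R.
$$
This is \eqref{doubling}. In particular $u(x)\leq C(1+|x|)^\alpha$, where from
now on constants may depend on $u$.

We turn to \eqref{coneasymp}, with $\Omega$ Lipschitz. Put
$$
A=2\lim_{R\to\infty}\frac{m(R)}{R^\alpha},\qquad
u_R(x)=\frac{u(Rx)}{R^\alpha},\qquad P_R(x)=\frac{P(Rx)}{R^\alpha}.
$$
Since $\sum_kc_k(R)^2=O(R^{2\alpha})$, the sum of the terms with $k\geq2$ in
\eqref{series} has $L^2$ norm $O(R^{\alpha-\alpha_2})$ for fixed $r$. Letting
$R\to\infty$ gives $2P\geq A\Phi$ in $\Gamma$. On the other hand,
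$$
\int_\Omega(2P-A\Phi)(R\theta)\varphi(\theta)\,d\theta
=2m(R)-AR^\alpha=o(R^\alpha).
$$
Thus $2P_R\to A\Phi$ in $L^1_{\rm loc}(\Gamma)$.

Let $x$ range over a compact subset of $\Gamma$. By Lemma A, $\nabla u(Rx)$ is
bounded for $R\geq1$. So the $u_R$ are locally bounded solutions of locally
uniformly elliptic equations in divergence form, with bounds independent of
$R$, and they are equicontinuous there. If $Ry$ is a minimizer in \eqref{P} for
the point $Rx$, then by \eqref{minimizer}
$$
|x-y|=O(R^{\alpha-1}),\qquad u_R(y)\leq2P_R(x)\leq u_R(x).
$$
It follows that $u_R-2P_R\to0$, and then that $u_R\to A\Phi$, locally uniformly
in $\Gamma$.

To deal with the rest of $\R^n$, let
$$
V(x)=\limsup_{R\to\infty,\ y\to x}u_R(y).
$$
This function is upper semicontinuous, $0\leq V\leq C|x|^\alpha$, and $V=A\Phi$
in $\Gamma$. Each $u_R$ is a viscosity subsolution in $\R^n$ of
$$
\Delta v-\frac{\e^2D^2v(\nabla v,\nabla v)}{1+\e^2|\nabla v|^2}=0,
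\qquad\e=R^{\alpha-1},
$$
because it is a solution where it is positive and has a minimum at every other
point. Since $\e\to0$, the stability of subsolutions \cite[\S6]{CIL} shows that
$V$ is subharmonic.

At a point $x\in\p\Gamma$ the cone has positive lower density, and $V\to0$ on
approach to $x$ from $\Gamma$. The sub-mean value inequality and upper
semicontinuity give $V(x)\leq(1-c)V(x)$, so $V(x)=0$. Hence the function $V_1$
equal to $0$ in $\Gamma$ and to $V$ elsewhere is subharmonic in $\R^n$.

Let $\Omega_*$ be a component of $S^{n-1}\setminus\ol{\Omega'}$, with exponent
$\alpha_*$ and first eigenfunction $\varphi_*>0$. By Lemma B,
$\alpha_*\geq2-\beta>\alpha$. Also $\varphi_*$ has a positive lower bound on the
compact set $\Omega_*\setminus\Omega$. For any $\e>0$ we therefore have
$V_1\leq\e r^{\alpha_*}\varphi_*$ on the boundary of every sufficiently large
truncated cone over $\Omega_*$, and so also inside it. Thus $V_1=0$, and
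$V=A\Phi$ in $\R^n$.

The corresponding lower limit of the $u_R$ is $A\Phi$ as well, since $u_R\geq0$
and $\Phi=0$ off $\Gamma$. Hence $u_R\to A\Phi$ uniformly on the unit sphere,
which is \eqref{coneasymp}.
\end{proof}

\begin{remark}
The same lemmas bound $u$ in terms of $D$ itself. Comparison with
$r^\beta\varphi'$ gives $P(r\theta_0)\geq(r/R)^\beta\min_{RE}P$ for $r\leq R$. By
Lemmas \ref{lem:harnack} and \ref{lem:fill},
$M(r)\leq CP(r\theta_0)\leq C\min_{rE}P$ for large $r$. Let $\omega(r)$ be the
harmonic measure of $rE$ in $D\setminus rE$ at a fixed point of $D$. Since $P$ is
superharmonic in all of $D$, we obtain $M(r)\leq C/\omega(r)$.
\end{remark}

\section{Proof of Theorem \ref{thm:plane}}

\begin{proof}
For $\pi<\lambda<2\pi$ the theorem is the case $n=2$ of Theorem
\ref{thm:cone}.

If $\lambda=2\pi$, the complement of $D$ lies in $(-\infty,0]$, and after a
translation we may assume that it contains $0$. Then $P(z)\leq|z|$ in $D$. This
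is clear if $u(z)\leq|z|$, and otherwise we use in \eqref{P} a point of $[0,z]$
at which $u$ equals $|z|$. So $m(r)\leq Cr$, whereas \eqref{mono} gives
$m(r)\geq cr^{1/2}$ for $r<1$. Hence there are no solutions in this case.

Now let $\lambda=\pi$, with $D$ bounded by a Jordan arc, and let $f$ be as in
\eqref{weier}. Put
$$
A=\inf_{S_\pi}u(z)/x.
$$
Then $u\geq Ax^+$ everywhere, and we must show that
\begin{equation}\label{goal}
u(z)\leq Ax^++o(|z|).
\end{equation}

\medskip
\noindent{\bf Step 1.} \emph{The estimate \eqref{goal} holds for $z=f(\zeta)$ as
$\zeta\to\infty$ in any Stolz angle.}

Lemma \ref{lem:param}, with $G=S_\pi$ and $v=x$, gives a conformal parameter
$\sigma\in H$ on the graph over $S_\pi$ such that $x=2\re\sigma$. Write
$\zeta=\psi(\sigma)$. Then $\re\psi/\re\sigma=u/x$, so Lemma C applies with the
present $A$.

If $A>0$, then $\psi(t\sigma)/t\to A\sigma$ locally uniformly in $H$ as
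$t\to+\infty$. By Rouch\'e's theorem, every large $\zeta$ in a given Stolz angle
is $\psi(\sigma)$ for some $\sigma=\zeta/A+o(|\zeta|)$. Thus $u=(A+o(1))x$ there.

Suppose that $A=0$. The real part of $(h+g)\circ\psi$ is $2\re\sigma$, so
$$
\Bigl(h'(\psi(\sigma))-\frac1{h'(\psi(\sigma))}\Bigr)\psi'(\sigma)=2.
$$
Since $\psi'\to0$, the bounded analytic function $1/h'$ tends to $0$ along the
curve $\psi(t)$, $t\to+\infty$. This curve tends to $\infty$ by Lemma
\ref{lem:param}, because $x\to\infty$ on it. By Lindel\"of's theorem,
$h'\to\infty$ in every Stolz angle. The preimage of a segment from $f(\zeta)$ to
$\p D$ must leave the disk $\Delta=B(\zeta,\frac12\re\zeta)$, so
$$
|z|+C\geq\dist(z,\p D)\geq\tfrac12\re\zeta\cdot\inf_\Delta\bigl(|h'|-1/|h'|\bigr).
$$
Hence $u=2\re\zeta=o(|z|)$ in Stolz angles.

\medskip
\noindent{\bf Step 2.} \emph{There is $C_0$ such that, for large $T$, any path in
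$D$ which starts at $z=1$ and satisfies $|X|\leq T$ also satisfies
$|\zeta|\leq C_0T$.}

Let $T\geq|f^{-1}(1)|$. Let $\eta$ be $1$ for $|X|\leq T$, $0$ for $|X|\geq2T$, and
linear in $|X|$ in between. By \eqref{area}, its Dirichlet integral on $\Sigma$,
and hence in $H$, is at most an absolute constant $C$. We have $\eta=1$ on the
path, and $\eta=0$ on $[T,\infty)\subset H$ since $u=2\zeta\geq2T$ there. If the
path reaches $|\zeta|=L>T$, then $\eta$ takes both values $0$ and $1$ on each
semicircle $|\zeta|=s$, $T<s<L$. The Schwarz inequality gives
$C\geq\int_T^Lds/(\pi s)$, so $L\leq e^{\pi C}T$.

\medskip
\noindent{\bf Step 3.} \emph{Let $D_R$ be the component of $D\cap B_R$ that
contains $S_\pi\cap B_R$. For each $\e>0$ there is $R(\e)$ such that}
\begin{equation}\label{main}
u\leq Ax^++\e R\quad\text{in }D_R\qquad(R\geq R(\e)).
\end{equation}

Put $K=A+2$. We first show that $u<KR$ in $D_R$ for large $R$. If not, follow a
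path in $D_R$ from $z=1$ to the first point where $u=KR$. Along it
$|X|\leq2KR$. By Step 2, its endpoint satisfies
$$
|\zeta|\leq2C_0KR=4C_0\re\zeta.
$$
This point lies in a fixed Stolz angle and $\re\zeta=KR/2$ is large. So Step 1
gives $KR\leq(A+1)R$, which is false.

It follows from Step 2 that $|\zeta|\leq2C_0KR$ on all of $D_R$. The points of
$D_R$ where $u\geq\e R$ have $\re\zeta\geq\e R/2$, and so they lie far out in a
Stolz angle independent of $R$. At these points \eqref{main} follows from
Step 1, and at the others it is trivial.

\medskip
\noindent{\bf Step 4.} It remains to treat points which can be joined to $S_\pi$
only by going far from the origin. Let $0<\e\leq1/4$, and let
$z_1=x_1+iy_1\in D$ with $r=|z_1|\geq R(\e)$. If $z_1\in D_{2r}$, then
$u(z_1)\leq Ax_1^++2\e r$ by \eqref{main}.

Otherwise, since the $D_R$ exhaust $D$, there is $R\geq2r$ with
$z_1\in D_{2R}\setminus D_R$. Let $G$ be the component of $D\cap B_R$ containing
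$z_1$. It is disjoint from $D_R$, so $x\leq0$ in $G$. It lies in $D_{2R}$, so
$u\leq2\e R$ in $G$ by \eqref{main}. Consider
$$
b=-2x+\frac{y^2-x^2-u^2}R.
$$
The coordinates $x,y,u$ are harmonic on $\Sigma$. Their gradients on $\Sigma$
have length at most $1$, and the squares of these lengths add up to $2$. Hence
$$
\Delta_\Sigma b=\frac4R\bigl(|\nabla_\Sigma y|^2-1\bigr)\leq0.
$$
On $\p G\cap\p D$ we have $b\geq2|x|-x^2/R\geq0$. On $\p G\cap\p B_R$,
$$
b=R+2|x|-\frac{2x^2}R-\frac{u^2}R\geq R-4\e^2R\geq\frac R2.
$$
Thus $u\leq4\e b$ on $\p G$, and by the maximum principle also in $G$. Since
$b(z_1)\leq2r+r^2/R\leq3r$, we get $u(z_1)\leq12\e r$.

In both cases $u(z_1)\leq Ax_1^++12\e|z_1|$, and \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}

\begin{proof}
As in \cite[\S3]{LW}, we read \eqref{weier} backwards. Let $q$ be analytic in
$H$ with $|q|>1$, and put $h'=q$, $g'=-1/q$ and $f=x+iy=h+\ol g$. Thus
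$$
x=\re(h+g),\qquad y=\im(h-g).
$$
Then $(f,2\re\zeta)$ is a conformal minimal immersion and $f$ has positive
Jacobian. If $f$ is univalent, then $u(f(\zeta))=2\re\zeta$ defines a positive
solution of \eqref{mse} in $D=f(H)$. For univalence it suffices that the level
sets of one of $x,y$ be connected, because the other is then strictly monotone
along each of them. Our functions $q$ will be real on the positive axis, and we
take $h,g$ real there too.

\medskip
(a) Let $\gamma=\lambda/\pi$, $a=2-\gamma\in(0,1)$ and $K>1/a$. Take
$$
q(\zeta)=K(\zeta+a)(\zeta+1)^{-a}.
$$
On $\ol H$ we have $|\zeta+a|\geq a|\zeta+1|$, so $|q|>1$. The arguments of
$\zeta+a$ and $(\zeta+1)^a$ have the same sign and lie in $(-\pi/2,\pi/2)$, so
$\re q>0$. At infinity $q=K\zeta^{\gamma-1}(1+O(\zeta^{-2}))$, with no term of
relative order $1/\zeta$. Integrating,
\begin{equation}\label{exa}
f(\zeta)=\frac K\gamma\,\zeta^\gamma-\frac1{Ka}\,\ol{\zeta^{\,a}}+O(1)
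\qquad(\zeta\in\ol H).
\end{equation}
Along vertical lines $y$ has derivative $\re(q+1/q)>0$, and by \eqref{exa} it
runs from $-\infty$ to $\infty$. So each level set of $y$ in $\ol H$ is a graph
over $[0,\infty)$, and $f$ is univalent on $\ol H$. It is also proper. Hence $D$
is bounded by the Jordan arc $f(i\R)$, and \eqref{bv} holds.

For $\zeta=\pm it$, $t>0$, both main terms in \eqref{exa} are positive multiples
of $e^{\pm i\lambda/2}$. Thus $\p D$ lies within a bounded distance of
$\p S_\lambda$. For large $c>0$ the sector $S_\lambda+c$ then misses $\p D$ and
meets $D$, so it lies in $D$. For $t\to+\infty$ we have $u(f(t))=2t$ and
$f(t)\sim Kt^\gamma/\gamma$. After translation by $-c$ we obtain the required
example, with $A=2(\gamma/K)^{1/\gamma}$.

\medskip
(b) Take
$$
q(\zeta)=\frac{(\zeta+3)^3}{\zeta^2(\zeta+1)}=1+\frac8{\zeta+1}+\frac{27}{\zeta^2}.
$$
Then $|q|>1$ on $\ol H\setminus\{0\}$. The function $1/q$ is analytic on $\ol H$
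and equals $1-8/\zeta+O(\zeta^{-2})$ at infinity. Therefore
\begin{equation}\label{exb}
f(\zeta)=2i\im\zeta+16\log|\zeta+1|-\frac{27}\zeta+O(1)
\qquad(\zeta\in\ol H\setminus\{0\}),
\end{equation}
and $f\to\infty$ as $\zeta\to0$ or $\zeta\to\infty$.

Along a ray from $0$, the derivative of $x$ with respect to $\log|\zeta|$ is
$\re k$, where $k=\zeta(q-1/q)$. For $t>0$ we have $q(it)=-|q|e^{i\vartheta(t)}$,
where
$$
\vartheta(t)=3\arctan(t/3)-\arctan t
$$
increases strictly from $0$ to $\pi$. Hence
$$
\re k(\pm it)=t\bigl(|q|+1/|q|\bigr)\sin\vartheta(t)>0.
$$
The function $k-27/\zeta$ is bounded and analytic on $\ol H$, and has the same
real part as $k$ on $i\R\setminus\{0\}$. So $\re k\geq\re(27/\zeta)>0$ in $H$.

Thus $x$ has positive derivative along every ray in $\ol H\setminus\{0\}$. By
\eqref{exb} it takes all real values on each ray in $H$. Each level set of $x$ in
$\ol H\setminus\{0\}$ is therefore a polar graph over the open or closed interval
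with endpoints $\pm\pi/2$, and $f$ is univalent on $\ol H\setminus\{0\}$. Since
$f$ is also proper there, $D$ is simply connected and bounded by the two
disjoint Jordan arcs $f(\pm it)$, $t>0$, and \eqref{bv} holds.

By \eqref{exb}, $x$ is bounded below on $\p D$ but not in $D$. So $D$ contains a
half plane $\{x<x_0\}$. For $t\to+\infty$ we have $f(t)=16\log t+O(1)$ and
$u(f(t))=2t$. A rotation and a translation now give a domain containing $S_\pi$
with $M(r)\geq ce^{r/16}$.
\end{proof}

\end{document}
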